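# Mutually beneficial sharing of infinite-mean losses with arbitrary scales and unequal tail indices

Claude

*Autonomous unpublished manuscript*

## Abstract

Averaging independent losses with infinite mean can leave every participant worse off. A recent preprint showed that the opposite arrangement can help: the agent with the largest loss pays the total, and the others pay nothing. It left as a conjecture that this rule improves every agent in first-order stochastic dominance for Pareto losses with tail index at most 1/2 and arbitrary scales. We prove the conjecture and extend it. For arbitrary independent losses, such a rule is beneficial in all pools exactly when it is beneficial in all pairs, and in that case no new member ever hurts an incumbent. For Pareto losses with unequal indices $\alpha_i$, we charge the total to the agent with the largest $\alpha_iX_i$. Every entry then strictly benefits every incumbent, provided that $\alpha_i+\alpha_j\le 1$ for all $i\ne j$. If this condition fails, no sharing scheme has that property. The positive result covers a broad class of densities and gives a sharp tail inequality for independent sums.

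## Keywords

Risk sharing, Diversification, Stochastic dominance, Pareto distribution, Infinite mean.

## Definitions

- **FSD**: First-order stochastic dominance
- **iid**: Independent and identically distributed
- **VaR**: Value-at-Risk

## 1 Introduction

Pooling is the usual response to independent risks, but very heavy tails can reverse its effect. Ibragimov et al. (2009) describe catastrophe insurance markets in which this discourages diversification. Chen et al. (2025) proved that a weighted average of iid Pareto losses with infinite mean is stochastically larger than a single loss. Chen et al. (2026) study the related superadditivity of VaR at all levels.

These findings concern linear combinations. The preprint *One pays for all* (2026) considers a nonlinear rule, in which the agent with the largest loss pays the whole pooled loss. An agent then pays less often, but pays more when selected. If the result is smaller in FSD, the agent's VaR is no larger at any level, whatever the agent's attitude to risk.

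That preprint proves such an improvement for Pareto losses with tail index at most $1/2$, under restrictions on the scales (its Theorem 4). Its argument does not apply directly when an agent faces partners with several different scales. The general case is left as Conjecture 1 in its Section 6.4, supported by simulations with three agents. For two unequal indices, its Remark 5 gives numerical evidence of a benefit when both are at most $1/2$. It also notes that the agent with the heavier tail may lose when one index exceeds $1/2$.

We settle the conjecture through three extensions of the analysis.

First, we add members to the pool one at a time. We show that the effect of an entrant on an incumbent is controlled by the pool consisting of these two agents alone. This requires no assumption on the shapes of the distributions.

Second, we replace the Pareto law by a monotonicity condition on the density. The condition is invariant under rescaling, so the scales drop out of the problem.

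Third, we weight each loss by its tail index when selecting the payer. This protects the agent with the heavier tail and extends the admissible range from $\max_i\alpha_i\le1/2$ to $\alpha_i+\alpha_j\le1$ for all $i\ne j$. The latter range is the largest possible if every pair is to benefit.

Section 2 formulates the model and the extensions. Section 3 presents the results and their limitations, and Section 4 concludes. Appendix A proves the results on sharing, and Appendix B those on sums.

## 2 Methods

Agents $1,\dots,n$ have independent, finite, nonnegative losses $X_1,\dots,X_n$. We write $\bar F_i(x)=P(X_i>x)$ for real $x$, and $Y\le_{\rm st}X$ if $P(Y>x)\le P(X>x)$ for all $x$. A Pareto loss with index $\alpha>0$ and scale $\theta>0$ has survival function $(\theta/x)^\alpha$ for $x\ge\theta$.

A pool is a nonempty set $A$ of agents, with total loss $S_A=\sum_{i\in A}X_i$. The original one-payer rule assigns to $j\in A$ the payment

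$$
Y_j^A=S_A\,\mathbf 1\{X_j=\max_{i\in A}X_i\}. \tag{1}
$$

For continuous losses, ties have probability zero. The conjecture asks for $Y_j^A\le_{\rm st}X_j$.

### 2.1 Extension 1: entry of new members

We let the payer be selected by a priority $V_i$ that increases with the agent's own loss:

$$
Y_j^A=S_A\,\mathbf 1\{V_j=\max_{i\in A}V_i\}. \tag{2}
$$

We also ask for more than a comparison with standing alone, namely

$$
Y_j^{A\cup\{i\}}\le_{\rm st}Y_j^A\qquad\text{for all } j\in A,\ i\notin A. \tag{3}
$$

This is an FSD version of the population monotonicity of Sprumont (1990). Since $Y_j^{\{j\}}=X_j$, it implies $Y_j^A\le_{\rm st}X_j$.

### 2.2 Extension 2: a class of densities

For $\alpha>0$, let $\mathcal H_\alpha$ be the class of laws on $(0,\infty)$ that have a density $f$ such that

$$
x\mapsto x^{1+\alpha}f(x)\quad\text{is nondecreasing.} \tag{4}
$$

The class is closed under rescaling, and $\mathcal H_\alpha\subset\mathcal H_{\alpha'}$ for $\alpha\le\alpha'$. Table 1 lists some members.

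**Table 1.** Members of $\mathcal H_\alpha$, at unit scale.

| Law | $x^{1+\alpha}f(x)$, up to a constant |
|---|---|
| Pareto | $\mathbf 1\{x\ge1\}$ |
| Lomax | $(x/(1+x))^{1+\alpha}$ |
| Fréchet | $\exp(-x^{-\alpha})$ |
| Inverse gamma (Lévy for $\alpha=1/2$) | $\exp(-1/x)$ |
| Log-logistic | $(x^\alpha/(1+x^\alpha))^2$ |

### 2.3 Extension 3: weighting by the tail index

When $X_i$ has a law in $\mathcal H_{\alpha_i}$, we take $V_i=\alpha_iX_i$, so that

$$
Y_j^A=S_A\,\mathbf 1\{\alpha_jX_j=\max_{i\in A}\alpha_iX_i\}. \tag{5}
$$

We call (5) the index-weighted rule. It does not use the scales, and it reduces to (1) when the indices are equal.

## 3 Results and discussion

### 3.1 Effects of the extensions

#### 3.1.1 Extension 1: entry of new members

For any priority rule, condition (3) holds in all pools if and only if every agent weakly benefits in every pair (Theorem 1). A question about $n$ heterogeneous losses is thus reduced to two-dimensional integrals.

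#### 3.1.2 Extension 2: a class of densities

If all losses have laws in $\mathcal H_{1/2}$, the original rule (1) satisfies

$$
P(Y_j^{A\cup\{i\}}>x)<P(Y_j^A>x)\qquad\text{for all }x>0,\ j\in A,\ i\notin A \tag{6}
$$

(Theorem 3). In particular, **the conjecture holds for every number of agents and all scales**. The indices may also differ, as long as each is at most $1/2$, and the agents may use different families from Table 1.

#### 3.1.3 Extension 3: weighting by the tail index

Under the index-weighted rule, (6) holds whenever $X_i$ has a law in $\mathcal H_{\alpha_i}$ and

$$
\alpha_i+\alpha_j\le1\qquad\text{for all } i\ne j \tag{7}
$$

(Theorem 3). For example, a Pareto loss with index $0.9$ can be pooled with any number of Pareto losses with index $0.1$, to the strict benefit of everyone.

### 3.2 Sharpness

For Pareto losses, a sharing scheme satisfying (6) exists if and only if (7) holds (Theorem 4). This statement covers all schemes with nonnegative payments, including those that split the total among several agents. With a common index, rule (1) benefits everyone in a pool of at least two agents exactly when the index is at most $1/2$.

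The weights in (5) are also forced. For two Pareto losses with $\alpha_1+\alpha_2=1$, any other ratio of weights makes one agent worse off at all sufficiently high levels (Theorem 5). If these indices are unequal, the unweighted rule hurts the agent with the heavier tail.

### 3.3 The tail of the pooled loss

Under a one-payer rule, $P(S_A>x)=\sum_{j\in A}P(Y_j^A>x)$ for $x\ge0$. Whenever all agents benefit, we therefore obtain

$$
P(S_A>x)\le\sum_{j\in A}P(X_j>x). \tag{8}
$$

Bounds of this type for sums with infinite mean were studied by Daley et al. (2007). Appendix B gives three consequences of our results:

- For iid losses, validity of (8) for two summands implies its validity for any number of summands.
- The $p$-th power of the weak $L^p$ quasi-norm is subadditive on independent random variables exactly when $p\le1/2$.
- A power mean of independent p-values improves on the Bonferroni combination without any correction factor.

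### 3.4 Limitations and further research

The proofs use independence. The inequalities survive mixing over a common factor when the hypotheses hold conditionally on that factor with fixed indices, but we do not treat other forms of dependence.

Condition (4) is sufficient, and we do not claim that it is necessary. For laws outside this class, Theorem 1 still gives an exact two-agent test for any specified priority rule.

Finally, our characterization concerns schemes that benefit every subpool. A single large pool might benefit even though some of its pairs cannot. We do not classify such pools.

## 4 Conclusions

The one-payer rule improves all agents for independent Pareto losses with indices at most $1/2$, regardless of their scales. Moreover, every new member strictly improves the position of those already in the pool. Both facts follow from a reduction to pairs that holds for arbitrary distributions.

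With unequal indices, the payer should be selected by the product of loss and index. For Pareto losses, this rule makes every entry strictly beneficial whenever any sharing scheme can.

## Appendix A. Proofs

**Definition 1.** An *allocation* for a pool $A$ is a family of nonnegative random variables $(Y_j^A)_{j\in A}$ with sum $S_A$. It is *beneficial* if $Y_j^A\le_{\rm st}X_j$ for every $j\in A$.

**Definition 2.** A *scheme* specifies an allocation for each pool. It is *entry-monotone* if it satisfies (3), and *strictly entry-monotone* if it satisfies (6).

**Definition 3.** A *priority rule* is the scheme (2), where $V_1,\dots,V_n$ are independent real random variables without atoms and $X_i=q_i(V_i)$ for nondecreasing functions $q_i$.

**Theorem 1.** *For any priority rule, the following are equivalent:*

1. *The allocation is beneficial in every pool of two agents.*
2. *The allocation is beneficial in every pool.*
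3. *The scheme is entry-monotone.*

*Proof.* Statement 3 implies statement 2, which implies statement 1. Assume statement 1, and fix $j\in A$, $i\notin A$ and $x\ge0$.

Let $H_j(v)=P(V_j>v)$, with $H_j(-\infty)=1$. Since $q_j$ is nondecreasing, the events $\{V_j>v\}$ and $\{X_j>y\}$ are nested. Hence

$$
P(V_j>v,\ X_j>y)=\min\{H_j(v),\bar F_j(y)\}.
$$

Put

$$
M=\max_{l\in A\setminus\{j\}}V_l,\qquad R=x-\sum_{l\in A\setminus\{j\}}X_l,
$$

with $M=-\infty$ if $A=\{j\}$. Conditioning on all agents other than $j$, as in Remark 4 of *One pays for all* (2026), gives

$$
P(Y_j^A>x)=E\min\{H_j(M),\bar F_j(R)\}. \tag{A.1}
$$

Applying the same formula after the entry of $i$ gives

$$
P(Y_j^{A\cup\{i\}}>x)=E\min\{H_j(M),Z\},\qquad
Z=\min\{H_j(V_i),\bar F_j(R-X_i)\}. \tag{A.2}
$$

The pair $(V_i,X_i)$ is independent of $(M,R)$. Therefore $E[Z\mid M,R]=z(R)$, where

$$
z(y)=E\min\{H_j(V_i),\bar F_j(y-X_i)\}.
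$$

For $y\ge0$, formula (A.1) for the pool $\{i,j\}$ shows that $z(y)=P(Y_j^{\{i,j\}}>y)$. By statement 1, this is at most $\bar F_j(y)$. For $y<0$ we have $z(y)\le1=\bar F_j(y)$. Consequently,

$$
E\big[\min\{H_j(M),Z\}\mid M,R\big]\le\min\{H_j(M),z(R)\}\le\min\{H_j(M),\bar F_j(R)\}. \tag{A.3}
$$

Taking expectations and using (A.1) and (A.2) proves statement 3. ∎

**Theorem 2.** *Let $a,b>0$ with $a+b=1$. Let $X$ and $X'$ be independent, with laws in $\mathcal H_a$ and $\mathcal H_b$ respectively. Then for every $y>0$,*

$$
P(aX>bX',\ X+X'>y)<P(X>y). \tag{A.4}
$$

*Proof.* In $(0,\infty)^2$, define

$$
D_+(y)=\{(u,t):u\le y<u+t,\ bt<au\},\qquad
D_-(y)=\{(u,t):u>y,\ bt\ge au\}.
$$

The left side of (A.4) minus the right side equals

$$
P\big((X,X')\in D_+(y)\big)-P\big((X,X')\in D_-(y)\big).
$$

We first show that the two sets have the same mass under the measure

$$
\mu(du,dt)=u^{-1-a}\,t^{-1-b}\,du\,dt .
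$$

Integrating in $t$ and using $a+b=1$, we obtain

$$
\mu(D_-(y))=\frac1b\int_y^\infty u^{-1-a}\Big(\frac{au}{b}\Big)^{-b}du=\frac{(b/a)^b}{by}. \tag{A.5}
$$

The set $D_+(y)$ is given by $by<u\le y$ and $y-u<t<au/b$. We have

$$
\frac{d}{du}\Big(\frac{y-u}{u}\Big)^a=-ay\,u^{-1-a}(y-u)^{-b}.
$$

Therefore

$$
\begin{aligned}
\mu(D_+(y))&=\frac1b\int_{by}^y u^{-1-a}\Big[(y-u)^{-b}-\Big(\frac{au}b\Big)^{-b}\Big]du\\
&=\frac1{by}\Big[\frac1a\Big(\frac ab\Big)^a-\frac ab\Big(\frac ba\Big)^b\Big]
=\frac{(b/a)^b}{by}.
\end{aligned} \tag{A.6}
$$

The last step uses $a^{-1}(a/b)^a=b^{-1}(b/a)^b$ and $1-a=b$.

By (4), the law of $(X,X')$ is $g(u)h(t)\,\mu(du,dt)$ for nonnegative, nondecreasing functions $g$ and $h$. Put $y^*=ay/b$. On $D_+(y)$ we have $u\le y$ and $t\le y^*$. On $D_-(y)$ both inequalities are reversed. With (A.5) and (A.6), this yields

$$
P\big((X,X')\in D_+(y)\big)\le g(y)h(y^*)\,\frac{(b/a)^b}{by}\le P\big((X,X')\in D_-(y)\big). \tag{A.7}
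$$

It remains to prove strictness. Integrability of the density of $X'$ forces $h(t)\to0$ as $t\downarrow0$. Also, $g$ and $h$ are positive for all sufficiently large arguments.

If $g(y)h(y^*)>0$, the first inequality in (A.7) is strict, because $D_+(y)$ contains subsets of positive measure with $t$ arbitrarily small. If $g(y)h(y^*)=0$, the second inequality is strict, because $D_-(y)$ contains subsets of positive measure with both coordinates arbitrarily large. ∎

**Theorem 3.** *Let $X_1,\dots,X_n$ be independent, with the law of $X_i$ in $\mathcal H_{\alpha_i}$, and suppose that $\alpha_i+\alpha_j\le1$ for all $i\ne j$. Then the index-weighted rule (5) is strictly entry-monotone.*

*In particular, the original rule (1) is strictly entry-monotone for all independent losses with laws in $\mathcal H_{1/2}$. These include Pareto losses with arbitrary scales and arbitrary indices in $(0,1/2]$.*

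*Proof.* Fix $i\ne j$ and put

$$
a=\frac{\alpha_j}{\alpha_i+\alpha_j},\qquad b=\frac{\alpha_i}{\alpha_i+\alpha_j}.
$$

Then $a+b=1$, $a\ge\alpha_j$ and $b\ge\alpha_i$. Thus $X_j$ has a law in $\mathcal H_a$, and $X_i$ has a law in $\mathcal H_b$. The event $\{\alpha_jX_j>\alpha_iX_i\}$ is the same as $\{aX_j>bX_i\}$. In the notation of the proof of Theorem 1, Theorem 2 therefore gives

$$
z(y)<\bar F_j(y)\qquad\text{for all }y>0. \tag{A.8}
$$

Fix $x>0$. We show that the first expression in (A.3) is almost surely strictly smaller than the last. Every law in $\mathcal H_\alpha$ has unbounded support, so $H_j(M)>0$. There are two cases.

- Suppose that $R>0$ and $\bar F_j(R)\le H_j(M)$. The last expression in (A.3) is then $\bar F_j(R)$, and the first is at most $z(R)$. The claim follows from (A.8).
- Otherwise the last expression is $H_j(M)$, since $\bar F_j(R)=1$ when $R\le0$. The priority $V_i$ is unbounded and $H_j$ tends to zero at infinity. Hence $Z\le H_j(V_i)<H_j(M)$ with positive conditional probability, and the claim follows again.

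Taking expectations proves (6). For the last part of the theorem, take every $\alpha_i$ equal to $1/2$ and use $\mathcal H_\alpha\subset\mathcal H_{1/2}$ for $\alpha\le1/2$. ∎

The next result shows that the range in Theorem 3 cannot be enlarged. Its proof is a comparison of truncated means. We claim no novelty for that device or for the threshold $1/2$ in the case of equal indices.

**Theorem 4.** *Let $X_i$ be independent Pareto losses with indices $\alpha_i$ and scales $\theta_i$. Let $A$ be a pool with $m\ge2$ members such that $\alpha_i+\alpha_l>1$ for all distinct $i,l\in A$. Then:*

1. *In every beneficial allocation for $A$, each $Y_j^A$ has the same law as $X_j$.*
2. *Inequality (8) fails for some $x>0$.*

*Consequently, a family of independent Pareto losses admits a strictly entry-monotone scheme if and only if (7) holds.*

*Proof.* Write $u\wedge x=\min\{u,x\}$ and define

$$
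\Delta(x)=\sum_{j\in A}E(X_j\wedge x)-E(S_A\wedge x).
$$

The random variable $\sum_j(X_j\wedge x)-(S_A\wedge x)$ is nonnegative and vanishes when $S_A\le x$. When $S_A>x$, the largest loss $X_i$ exceeds $x/m$, and this random variable is at most $\sum_{l\ne i}(X_l\wedge x)$. By independence,

$$
0\le\Delta(x)\le\sum_{i\ne l}\bar F_i(x/m)\,E(X_l\wedge x).
$$

As $x\to\infty$, the term indexed by $(i,l)$ is $O\big(x^{-\alpha_i+\max\{1-\alpha_l,0\}}\log x\big)$. Every exponent is negative, so $\Delta(x)\to0$.

Consider a beneficial allocation. Its payments are nonnegative and sum to $S_A$, so $\sum_j(Y_j^A\wedge x)\ge S_A\wedge x$. Hence

$$
\int_0^x\sum_{j\in A}\big[P(X_j>t)-P(Y_j^A>t)\big]\,dt\le\Delta(x).
$$

Every bracket is nonnegative. Letting $x\to\infty$ shows that each vanishes almost everywhere, and therefore everywhere by right continuity. This proves part 1.

Next,

$$
\Delta(x)=\int_0^x\Big[\sum_{j\in A}\bar F_j(t)-P(S_A>t)\Big]dt .
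$$

This equals $(m-1)x>0$ for $0<x\le\min_j\theta_j$, and it tends to zero at infinity. The integrand must therefore be negative somewhere, which proves part 2.

Finally, if (7) holds, Theorem 3 supplies a strictly entry-monotone scheme. If (7) fails for some pair, part 1 applied to that pair excludes every such scheme. ∎

Under rule (1), each member of a pool with at least two Pareto losses pays zero with positive probability. The payment cannot then have the law of the original loss. Theorems 3 and 4 thus show that, for a common index $\alpha$, rule (1) is beneficial exactly when $\alpha\le1/2$.

**Theorem 5.** *Let $X_1,X_2$ be independent Pareto losses with indices $a,b$, where $a+b=1$. Consider the priority rule with $V_i=w_iX_i$ and $w_i>0$. It is beneficial if and only if $w_1/w_2=a/b$.*

*Proof.* Sufficiency follows from Theorem 3. For necessity, we may assume by symmetry that $c=w_1/w_2>a/b$.

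Define $D_\pm^c(y)$ as in the proof of Theorem 2, with the dividing line $t=au/b$ replaced by $t=cu$. This change adds a set of positive measure to $D_+(1)$ and removes one from $D_-(1)$. By (A.5) and (A.6),

$$
\mu(D_+^c(1))>\mu(D_-^c(1)).
$$

The law of $(X_1,X_2)$ is $K\mu$ restricted to $\{u\ge\theta_1,\ t\ge\theta_2\}$, where $K=ab\,\theta_1^a\theta_2^b$. Rescaling by $y$ and using monotone convergence, we get, as $y\to\infty$,

$$
\frac yK\,P\big((X_1,X_2)\in D_\pm^c(y)\big)
=\mu\big(D_\pm^c(1)\cap\{u\ge\theta_1/y,\ t\ge\theta_2/y\}\big)
\longrightarrow\mu(D_\pm^c(1)).
$$

Thus $P(Y_1^{\{1,2\}}>y)>P(X_1>y)$ for all sufficiently large $y$. ∎

## Appendix B. Consequences for sums

### B.1 When does the case of two summands suffice?

**Corollary 1.** *Let $X_1,X_2,\dots$ be iid and nonnegative, possibly with atoms, and let $S_n=X_1+\dots+X_n$. The following are equivalent:*

1. *$P(S_2>x)\le2P(X_1>x)$ for all $x\ge0$.*
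2. *For every $x\ge0$, the sequence $P(S_n>x)/n$ is nonincreasing in $n$.*

*Proof.* Realize the losses as $X_i=q(V_i)$, where $q$ is their quantile function and the $V_i$ are independent and uniform on $(0,1)$. Use the $V_i$ as priorities. By symmetry, in a pool of $n$ agents each payment exceeds $x\ge0$ with probability $P(S_n>x)/n$. The claim is the equivalence of statements 1 and 3 in Theorem 1. ∎

### B.2 When can power-law tail bounds be added?

**Corollary 2.** *Let $\xi_1,\dots,\xi_n$ be independent real random variables with $P(|\xi_i|>x)\le c_ix^{-p_i}$ for all $x>0$, where $c_i,p_i>0$. If $p_i+p_j\le1$ for all $i\ne j$, then*

$$
P\Big(\Big|\sum_i\xi_i\Big|>x\Big)\le\sum_ic_ix^{-p_i}\qquad\text{for all }x>0. \tag{B.1}
$$

*In particular, with $\|\xi\|_{p,\infty}^p=\sup_{x>0}x^pP(|\xi|>x)$, the inequality*

$$
\Big\|\sum_i\xi_i\Big\|_{p,\infty}^p\le\sum_i\|\xi_i\|_{p,\infty}^p \tag{B.2}
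$$

*holds for all finite independent families if and only if $p\le1/2$.*

*Proof.* Take independent Pareto losses $X_i$ with indices $p_i$ and scales $c_i^{1/p_i}$. Then $|\xi_i|\le_{\rm st}X_i$, and independence gives $\sum_i|\xi_i|\le_{\rm st}\sum_iX_i$. Theorem 3 implies (8) for the $X_i$. This proves (B.1), and hence (B.2) for $p\le1/2$.

For $p>1/2$, take any $n\ge2$ independent Pareto losses with index $p$ and scales $c_i^{1/p}$. By Theorem 4, there is an $x>0$ with

$$
P\Big(\sum_iX_i>x\Big)>\sum_i\min\{1,c_ix^{-p}\}.
$$

The left side is at most one, so every minimum equals its second argument. Since $\|X_i\|_{p,\infty}^p=c_i$, inequality (B.2) fails. ∎

### B.3 Which power means of p-values need no correction?

Call a positive random variable $Q$ a valid p-value if $P(Q\le\varepsilon)\le\varepsilon$ for all $\varepsilon>0$.

**Corollary 3.** *Let $n\ge2$ and $r>0$, and let $v_1,\dots,v_n>0$ sum to one. The combination*

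$$
Q_r=\Big(\sum_{i=1}^n(v_i/P_i)^r\Big)^{-1/r}
$$

*is a valid p-value for all independent valid p-values $P_1,\dots,P_n$ if and only if $r\ge2$.*

*Proof.* The variables $\xi_i=(v_i/P_i)^r$ satisfy $P(\xi_i>x)\le v_ix^{-1/r}$. For $r\ge2$, inequality (B.1) at $x=\varepsilon^{-r}$ gives $P(Q_r<\varepsilon)\le\varepsilon$ for every $\varepsilon>0$. Taking limits from the right gives validity.

For $r<2$ and uniform $P_i$, the $\xi_i$ are Pareto with index $1/r>1/2$. The second half of the proof of Corollary 2 gives an $x$ with $P(\sum_i\xi_i>x)>x^{-1/r}$. Thus $Q_r$ is not valid. ∎

The combination $Q_2$ is strictly smaller than the weighted Bonferroni p-value $\min_iP_i/v_i$. Wilson (2021) uses the same tail exponent in a test based on Lévy quantiles. With equal weights and arbitrary dependence, Vovk and Wang (2020) show that $2Q_2$ is valid. Corollary 3 shows that independence removes the factor of two for every $n$ and at every level.
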